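\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{A short proof of the Kierstead--Lidick\'y theorem on choosability with separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In list coloring with separation, the lists of adjacent vertices have few
colors in common. Kierstead and Lidick\'y showed that if adjacent lists share at
most one color, then a planar graph can be colored from lists of size 3 on an
independent set and size 4 elsewhere.

We give a short proof of their theorem. It has a single reduction, which
deletes one vertex chosen without looking at the lists. The same reduction
works when each vertex is to receive a set of $q$ colors.
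\end{abstract}

\section{Introduction}

Let $L$ be a \emph{list assignment} of a graph $G$, so that each vertex $v$ has
a set $L(v)$ of available colors. An \emph{$L$-coloring} is a proper coloring
in which every vertex uses a color from its list. We call $L$ a
\emph{$(*,d)$-list assignment} if the lists are nonempty and
$|L(u)\cap L(v)|\leq d$ for all edges $uv$. If every $(*,d)$-list assignment
with lists of size at least $k$ admits a coloring, then $G$ is
\emph{$(k,d)$-choosable}.

Planar graphs can always be colored from lists of size five, by
Thomassen~\cite{thomassen}, but not always from lists of size four, by
Voigt~\cite{voigt}. Kratochv\'{\i}l, Tuza, and Voigt~\cite{ktv}, who began the
study of separation, proved that planar graphs are $(4,1)$-choosable.
Zhu~\cite{zhu} answered a question of theirs by improving this to $(4,2)$. For
lists of size three, the following question appears to be still open.

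\begin{question}[\v{S}krekovski~\cite{riste}]
Is every planar graph $(3,1)$-choosable?
\end{question}

The answer is yes for planar graphs without triangles~\cite{ktv} and for those
without $4$-cycles~\cite{cls}. Kierstead and Lidick\'y~\cite{kl} obtained a
partial result that places no restriction on cycles. Our purpose is to give it
a simpler proof.

\begin{theorem}[\cite{kl}]\label{thm:main}
Let $I$ be an independent set in a planar graph $G$, and let $L$ be a
$(*,1)$-list assignment of $G$. If the vertices of $I$ have lists of size at
least $3$ and all other vertices have lists of size at least $4$, then $G$ is
$L$-colorable.
\end{theorem}

The only earlier proof we know is the original one; Zhu's inductive theorem
requires four colors at every inner vertex. The proof in~\cite{kl} normalizes
the lists and then reduces cut vertices, separating triangles, and chords, the
last with the help of an auxiliary vertex. Some chords survive, so it ends with
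three rules for coloring up to three outer vertices \emph{before} the rest of
the graph. We instead delete one outer vertex and color it \emph{after} the
main part of the graph. It then has to avoid just one color on each side, and
no preliminary reductions are needed.

Several ingredients come from earlier work. Precoloring an edge of a
near-triangulation, and reserving colors for a deleted vertex, are ideas of
Thomassen~\cite{thomassen}. Disposing of an edge by removing the common color
from one of its ends goes back to~\cite{ktv}. The list sizes in our induction,
and the treatment of the inside of a triangle that meets $I$, are
from~\cite{kl}. We find the vertex to delete by a variant of the shortest-chord
argument familiar from canonical orderings~\cite{fpp}, and its neighbors
$s_1,s_2$ below are its primary boundary neighbors in the sense of~\cite{zhu}.

Because the reduction does not depend on the lists, it also applies to
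\emph{$q$-tuple $L$-colorings}, in which each vertex receives $q$ colors from
its list and adjacent vertices receive disjoint sets.

\begin{theorem}\label{thm:tuple}
Let $q\geq1$, let $I$ be an independent set in a planar graph $G$, and let $L$
be a $(*,q)$-list assignment of $G$. If the vertices of $I$ have lists of size
at least $3q$ and all other vertices have lists of size at least $4q$, then $G$
has a $q$-tuple $L$-coloring.
\end{theorem}

After fixing notation, we prove Theorem~\ref{thm:main} in
Section~\ref{sec:main}. Section~\ref{sec:tuple} gives the one change needed for
Theorem~\ref{thm:tuple}.

\subsection{Notation}

Graphs are finite and simple. We write $\iota_S(v)=1$ if $v\in S$ and
$\iota_S(v)=0$ otherwise. For a plane graph $G$, let $\partial G$ be the
boundary of its outer face. The vertices and edges of $\partial G$ are
\emph{outer}, and the others are \emph{inner}. We call $G$ a
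\emph{near-triangulation} if it is a single edge, or if $\partial G$ is a cycle
and all bounded faces are triangles. A \emph{chord} is an inner edge with two
outer ends.

We use two standard facts about a near-triangulation $G$ with at least three
vertices. First, a chord cuts $G$ into two near-triangulations. Second, if an
outer vertex $t$ is on no chord, then $G-t$ is a near-triangulation whose
boundary contains $\partial G-t$ and all neighbors of $t$. Indeed, these
neighbors, in their order around $t$, form a path that meets $\partial G$ only
in its ends, and this path takes the place of $t$ on the boundary. (If $G$ is a
triangle, a single edge remains.)

\section{Main theorem}\label{sec:main}

We derive Theorem~\ref{thm:main} from the following extension statement. Note
that one end of the precolored edge is required to lie in $I$.

\begin{theorem}\label{thm:ext}
Let $G$ be a near-triangulation, $I$ an independent set of $G$, and $xy$ an
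outer edge with $x\in I$. Let $L$ be a $(*,1)$-list assignment such that
\begin{equation}\label{eq:size}
|L(v)|\geq 4-\iota_I(v)-\iota_{V(\partial G)}(v)
\qquad\text{for all }v\in V(G)\setminus\{x,y\}.
\end{equation}
Then every $L$-coloring of $x$ and $y$ extends to an $L$-coloring of $G$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:ext}]
We may assume that $|V(G)|\geq3$, and that $I$ contains a vertex $x$ (if $I$ is
empty, put any vertex in it). Add edges to obtain a plane triangulation,
subdivide each added edge once, and then place in each face a new vertex
adjacent to all vertices of that face. The result is a triangulation with $G$
as an induced subgraph, so $I$ remains independent. Give each new vertex four
colors that occur in no other list. Redraw the graph so that an edge $xy$ is
outer, give $x$ and $y$ distinct colors from their lists, and apply
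Theorem~\ref{thm:ext}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
We use induction on $|V(G)|$. If $G$ is the edge $xy$, there is nothing to do.
Otherwise, let $v_1,\dots,v_n$ be the vertices of the outer cycle in order,
with $v_1=x$ and $v_n=y$. The word \emph{between} means strictly between in
this linear order.

\begin{claim}\label{cl:t}
There is an outer vertex $t\notin I\cup\{y\}$ such that, for each outer
neighbor $s$ of $t$, all vertices between $t$ and $s$ belong to $I$.
\end{claim}

\begin{proof}
Call an edge $v_iv_j$ \emph{wide} if $v_k\notin I$ for some $k$ with $i<k<j$.
The edge $v_1v_n$ is wide, because $v_2$ is adjacent to $x\in I$. Choose a wide
edge $v_iv_j$ with $j-i$ minimum, and let $t=v_k\notin I$ with $i<k<j$. Since
chords do not cross, every outer neighbor $v_\ell$ of $t$ satisfies
$i\leq\ell\leq j$. Hence $|k-\ell|<j-i$, and the edge joining $t$ to $v_\ell$
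is not wide.
\end{proof}

Let $s_1$ and $s_2$ be the first and the last outer neighbor of $t$; thus $t$
is between them. For $p\in\{1,2\}$, Claim~\ref{cl:t} and the independence of
$I$ show that at most one vertex is between $t$ and $s_p$. If there is one,
call it $z_p$. Then $z_p\in I$, and the chord $ts_p$ cuts off a
near-triangulation $H_p$ bounded by the triangle $tz_ps_p$. Let $H_0$ be the
near-triangulation containing $xy$ that remains after these zero, one, or two
cuts; see Figure~\ref{fig:pieces}. Set $G_p=H_p-t$ for each piece $H_p$ that
exists, including $H_0$, and define
\[
L'(v)=\begin{cases}
L(v)\setminus L(t)&\text{if $v$ is an inner vertex of $G$ adjacent to $t$},\\
L(v)&\text{otherwise.}
\end{cases}
\]

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=0.9,
  b/.style={circle,draw,fill=black,inner sep=2pt},
  w/.style={circle,draw,fill=white,inner sep=2pt}]
\node[w,label=below:$x$] (x) at (-1,0) {};
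\node[b,label=below:$y$] (y) at (1,0) {};
\node[b,label=left:$s_1$] (s1) at (-2.6,1.5) {};
\node[b,label=right:$s_2$] (s2) at (2.6,1.5) {};
\node[b,label=above:$t$] (t) at (0,2.8) {};
\node[w,label=above:$z_1$] (z1) at (-2.2,3.5) {};
\node[w,label=above:$z_2$] (z2) at (2.2,3.5) {};
\draw (x)--(y);
\draw (s1)--(t)--(s2);
\draw (s1)--(z1)--(t)--(z2)--(s2);
\draw[dashed] (x) to[bend left=25] (s1);
\draw[dashed] (y) to[bend right=25] (s2);
\node at (0,1.3) {$H_0$};
\node at (-1.6,2.6) {$H_1$};
\node at (1.6,2.6) {$H_2$};
\end{tikzpicture}
\caption{The pieces of $G$ when both $z_1$ and $z_2$ exist. White vertices are
in $I$, dashed paths may have length zero, and inner vertices are not drawn.}
\label{fig:pieces}
\end{figure}

The vertex $t$ is on no chord of any piece, so each $G_p$ is a
near-triangulation smaller than $G$. A vertex of $G_p$ that is outer in $G$
stays outer and keeps its list. A vertex whose list changes loses only one
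color, and it is inner in $G$ but outer in $G_p$. Thus \eqref{eq:size} is
preserved. So the induction hypothesis, with lists $L'$ and independent set
$I\cap V(G_p)$, applies to $G_0$ with the edge $xy$, and to each other $G_p$
with the edge $z_ps_p$.

First extend the coloring of $x$ and $y$ to an $L'$-coloring $\varphi$ of
$G_0$. This colors every outer vertex of $G$ except $t$ and the vertices $z_p$.

\begin{claim}\label{cl:color}
The coloring $\varphi$ extends properly to $t$ and the vertices $z_p$, using
colors from their lists.
\end{claim}

\begin{proof}
For $p\in\{1,2\}$, let
\[
A_p=\begin{cases}
L(z_p)&\text{if $z_p$ exists and $\varphi(s_p)\in L(z_p)$},\\
\{\varphi(s_p)\}&\text{otherwise.}
\end{cases}
\]
Each $A_p$ contains at most one color of $L(t)$, and $|L(t)|\geq3$, so we can
choose $\varphi(t)\in L(t)\setminus(A_1\cup A_2)$. This color differs from
$\varphi(s_p)\in A_p$, and by the definition of $L'$ it is not used on an inner
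neighbor of $t$. If $z_p$ exists, then by the choice of $A_p$ its list contains
at most one of $\varphi(s_p)$ and $\varphi(t)$. Since $|L(z_p)|\geq2$, and
$s_p$ and $t$ are its only colored neighbors, we can color $z_p$.
\end{proof}

Finally, for each $z_p$ that exists, extend the coloring of $z_p$ and $s_p$ to
an $L'$-coloring of $G_p$ by induction. Every edge of $G-t$ lies in one of the
graphs $G_p$. The edges from $t$ to outer vertices are properly colored by
Claim~\ref{cl:color}, and those from $t$ to inner vertices by the definition of
$L'$. Hence we have an $L$-coloring of $G$.
\end{proof}

\section{Coloring with sets of colors}\label{sec:tuple}

Only Claim~\ref{cl:color} needs a new argument when colors are replaced by sets
of colors.

\begin{proof}[Proof of Theorem~\ref{thm:tuple}]
Follow Section~\ref{sec:main} with $q$-tuple colorings and $(*,q)$-list
assignments, multiplying all bounds on list sizes by $q$. The vertex $t$ and
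the pieces are the same, and passing to $L'$ removes at most $q$ colors from a
list, so the induction applies as before. In Claim~\ref{cl:color} we now have
$|L(t)|\geq3q$ and $|L(z_p)|\geq2q$.

Fix $p\in\{1,2\}$ and let $S=\varphi(s_p)$. It suffices to find a set $A_p$ of
at most $q$ colors such that every $T\subseteq L(t)\setminus A_p$ is disjoint
from $S$ and, if $z_p$ exists, satisfies $|(S\cup T)\cap L(z_p)|\leq q$. For
then $t$ can take any $q$ colors of $L(t)\setminus(A_1\cup A_2)$, and at least
$q$ colors remain for each $z_p$.

If $z_p$ does not exist, take $A_p=S$. Otherwise, let $m=|S\cap L(z_p)|$, and
order the set $D=L(t)\cap L(z_p)$ so that its colors in $S$ come first. Let
$A_p$ consist of $S\setminus L(z_p)$ and the first $\min\{m,|D|\}$ colors of
$D$. Then $|A_p|\leq(q-m)+m=q$. Since $|S\cap D|\leq m$, we have
$S\cap L(t)\subseteq A_p$, so $T\cap S=\emptyset$. Since $|D|\leq q$, we also
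have $|T\cap L(z_p)|\leq|D\setminus A_p|\leq q-m$. Therefore
$|(S\cup T)\cap L(z_p)|\leq q$.
\end{proof}

\end{document}
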